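\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Strong Localization and Near Tangencies of Covariant Lyapunov Vectors in Dilute Hard-Disk Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong localization of covariant Lyapunov vectors is proved for the deterministic dynamics of $N$ hard disks in a quasi-one-dimensional channel. As the density $\rho$ tends to zero, each of the first $\lfloor N/2\rfloor$ vectors spends a non-vanishing fraction of the time within a power of $\rho$ of a vector carried by one colliding pair. Its localization distribution therefore acquires an atom at $2/N$. This form of localization occurs if and only if the exponent is of order $\rho\ln(1/\rho)$. For the first $N/8$ vectors the number of collapses onto a pair per mean free time has a positive lower bound independent of $N$. For $N\ge4$, two unstable covariant vectors are parallel to within a power of $\rho$ for a non-vanishing fraction of the time. The localization bounds extend to the first $(d-1)\lfloor N/2\rfloor$ vectors of a periodic hard-ball gas in any dimension $d\ge2$. No noise, molecular chaos or ergodicity is assumed.
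\end{abstract}
\maketitle

\section{Introduction}

In a dilute system of hard disks the most unstable perturbations are carried by very few particles. Taniguchi and Morriss measured this effect for the Gram-Schmidt vectors of the quasi-one-dimensional (QOD) system \cite{TM03}. They estimated the number of localized vectors as $0.432N$ from a model of randomly placed bricks \cite{TM05a}, and described the motion of the localized region \cite{TM05b} with a version of the clock model of van Zon, van Beijeren and Dellago \cite{ZBD}.

The algorithm of Ginelli et al.\ \cite{Gin} made similar studies possible for the covariant vectors \cite{BP,Mor,TM14}. For $80$ QOD disks at low density, Morriss \cite{Mor} found that the most probable state of each of the first $35$ covariant vectors has equal weights on two neighbouring disks. He suggested that the first $40$ exponents follow Krylov's law $\lambda\sim\rho\ln(1/\rho)$ \cite{Kry}. He also saw peaks at $0$ and $\pi$ in the angle distributions, which sharpen as the density is lowered.

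To our knowledge these findings rest on simulations and on models with independent collisions. The rigorous estimates of Wojtkowski and Chernov \cite{Woj,Che} concern the sum of the positive exponents. A single covariant vector is harder to control, since it depends on the whole past and future of the trajectory, and the contributions of different collisions to it can cancel.

Here we prove the localization for the Newtonian dynamics itself. The main result, Theorem \ref{main}, covers every vector number $j\le\lfloor N/2\rfloor$, which is $40$ vectors for $80$ disks. It also shows that localization on the colliding pair is equivalent to Krylov's law, and it gives a collapse frequency that does not decay with $N$. Theorem \ref{tang} shows that the peaks at $0$ and $\pi$ retain a finite weight while their width goes to zero. Theorem \ref{balls} removes the restriction to a channel. The limit $\rho\to0$ is taken at fixed $N$ in these three theorems.

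We avoid the cancellations by comparing two volumes. The growth of the full unstable volume has a lower bound by convexity. A $k$-dimensional volume can gain from at most $k$ of a set of collisions on disjoint pairs. The difference forces the $(k+1)$th exponent to be large, and a vector can grow that fast only by collapsing repeatedly onto colliding pairs.

Sections II and III define the vectors and the model, and Sec.~IV estimates the collision frequencies. Section V treats the exponents, Sec.~VI the localization and Sec.~VII the angles. Section VIII extends the argument to hard balls.

\section{Covariant Lyapunov Vectors}

Let $\Gamma=(q,p)$ be a phase point and $\langle\cdot\rangle$ the equilibrium average. Tangent vectors $(\delta q,\delta p)\in\mathbb R^{4N}$ have Euclidean norm $|\cdot|$. The theorem of Oseledets \cite{Ose} applies when the logarithms of the norms of the tangent map and its inverse, maximized over a unit time interval, are integrable. This follows from the estimates in Sec.~IV. For almost every $\Gamma$ the theorem gives a measurable basis $v_1,\dots,v_{4N}$ whose images under the tangent dynamics satisfy
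\begin{equation}
\lim_{t\to\pm\infty}\frac1t\ln|v_j(t)|=\lambda_j(\Gamma),\qquad \lambda_1(\Gamma)\ge\dots\ge\lambda_{4N}(\Gamma).
\end{equation}
These are the covariant vectors. The sum of the first $k$ exponents is the largest growth rate of $k$-dimensional volumes. The dynamics is symplectic, so $\lambda_j(\Gamma)\ge0$ for $j\le2N$.

We write $\lambda_j=\langle\lambda_j(\Gamma)\rangle$. If an exponent is degenerate, our results hold for every measurable choice of the basis. Events involving $v_j$ are counted only on trajectories with $\lambda_j(\Gamma)>0$.

The \emph{fraction of time} for which an event holds is the equilibrium average of the lower limit, as $t\to\infty$, of the fraction of $[0,t]$ on which it holds. When the exponents involved are simple, this is just the equilibrium probability of the event.

\section{The Quasi-one-dimensional System}

We take $N\ge2$ disks of unit mass and diameter in an $L_x\times L_y$ box, with hard walls in $x$ and periodic boundaries in $y$. The width is fixed with $1<L_y<\sqrt3$, which includes the value $1.15$ of Ref.~\cite{Mor}. The disks then keep their order, and only neighbours can touch. The equilibrium measure is uniform on the allowed positions and on the sphere $\sum_ip_{iy}=0$, $|p|^2=2N-1$. Trajectories with grazing or simultaneous collisions have measure zero and are ignored.

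The large parameter is
\begin{equation}
\ell=L_x/N=1/(\rho L_y),
\end{equation}
which is of the order of the mean free time of one disk. Constants $C$ depend only on $L_y$, and $\ell$ is always larger than such a constant. Constants $c_N,C_N>0$ may also depend on $N$.

Bond $i$, for $1\le i\le N-1$, joins disks $i$ and $i+1$. It has relative position $(X_i,Y_i)$, with $|Y_i|\le L_y/2$, and relative velocity $w_i=p_{i+1}-p_i$. The hard core requires $X_i\ge(1-Y_i^2)^{1/2}>1/2$. Bonds $0$ and $N$ join the end disks to the walls.

\subsection{Tangent Dynamics}

A free flight maps $(\delta q,\delta p)$ to $(\delta q+t\,\delta p,\delta p)$. A collision of two disks, with relative velocity $w$ and angle of incidence $\phi$, acts as \cite{DPH}
\begin{equation}\label{coll}
\delta q^+=R\,\delta q^-,\qquad \delta p^+=R\,\delta p^-+\kappa\,(e\cdot\delta q^+)\,e,\qquad \kappa=\frac{2|w|}{\cos\phi}.
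\end{equation}
Here $R$ is the orthogonal reflection of the relative coordinate in the line of contact. The unit vector $e\in\mathbb R^{2N}$ has opposite components on the two disks, perpendicular to the outgoing $w$, and vanishes on the other disks. We write $e^-=Re$ for its incoming counterpart. A wall collision only reflects the $x$ components of one disk.

The form $Q=\delta q\cdot\delta p$ never decreases, and a collision adds $\kappa(e\cdot\delta q^+)^2$ to it. A covariant vector with a positive exponent tends to zero as $t\to-\infty$. It therefore has $Q\ge0$ at all times, so its $|\delta q|$ is nondecreasing.

Most estimates use the norm
\begin{equation}
\|(\delta q,\delta p)\|^2=|\delta q|^2+\ell^2|\delta p|^2 .
\end{equation}
In this norm a free flight of duration $t$ expands by at most $e^{|t|/\ell}$, and wall collisions are isometries. Angles and localization are always measured in the Euclidean norm.

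\subsection{Encounters}

A disk may hit two periodic images of its neighbour in quick succession, and such collisions must be treated together. An \emph{encounter} is a maximal sequence of collisions of one pair during which neither disk hits anything else. It is almost surely finite, because the centre of mass of the pair moves uniformly towards a wall.

Between two collisions of an encounter, $X_i$ is linear in time and less than $1$ at both ends. Hence $X_i<1$ throughout the encounter. The relative position cannot then cross the line $Y_i=0$, so each of its flights has length less than $2$.

For encounter $n$, let $t_n$, $\kappa_n$ and $e_n$ refer to its last collision, and $e_n^-$ to its first. Put $u_n=(0,e_n/\ell)$, so that $\|u_n\|=1$, and
\begin{equation}
K_n=4\left(|w|+|w|^{-1}\right)\prod\frac{27}{\cos\phi},
\end{equation}
with the product over its collisions. Let $M_n$ be the tangent map of the pair across the encounter, multiplied on the right by the inverse of a free flight of the same duration. It acts as the identity on the other disks.

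\begin{lemma}\label{enc}
Encounter $n$ lasts at most a time $K_n$. For $z=(\delta q,\delta p)$,
\begin{equation}\label{Mn}
M_nz=D_nz+\ell\,b_n\,(e_n^-\cdot\delta q)\,u_n,
\end{equation}
where $\|D_n\|\le K_n$, $\|M_n\|\le K_n\ell$ and $|b_n|\ge1/K_n$. The map $M_n$, and each of its conjugates by a free flight, has at most one singular value greater than $1$.
\end{lemma}

\begin{proof}
Split the perturbation of the pair orthogonally into its centre-of-mass part and its relative parts along and across $w$. On the first two parts $M_n$ is an isometry that commutes with free flight. On the third it is a $2\times2$ matrix of unit determinant. This proves the last statement.

In the variables $(e\cdot\delta q,\;e\cdot\delta p/|w|)$, a collision and a flight of length $l<2$ act as
\[
\begin{pmatrix}1&0\\2/\cos\phi&1\end{pmatrix},\qquad\begin{pmatrix}1&l\\0&1\end{pmatrix},
\]
with norms at most $3/\cos\phi$ and $3$. Each flight occurs once directly and once inverted. In the variables $(e\cdot\delta q,\;e\cdot\delta p)$ the entries of the product are therefore at most $K_n/4$ in modulus.

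Let $b_n$ be the lower left entry, and let $D_n$ be $M_n$ with this entry removed. The two norm bounds follow. The inverse flight leaves the first column unchanged, and the other factors have nonnegative entries and unit diagonals, so $b_n\ge2|w|\ge1/K_n$. Finally, each flight lasts less than $2/|w|$, which bounds the duration.
\end{proof}

We define the \emph{reduced dynamics} to consist of free flights, wall reflections, and the maps $M_n$ applied at the times $t_n$. A reduced vector $z(t)$ is obtained from the true vector $v(t)$ by undoing the collisions of any unfinished encounters. Thus $z(t)=v(t)$ whenever no encounter is in progress.

This change of variables is a measurable function of the phase point. By recurrence, it and its inverse are bounded along a sequence of times tending to infinity. The two dynamics therefore have the same exponents, and the reduced vector $z_j$ corresponding to $v_j$ grows at the rate $\lambda_j(\Gamma)$.

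\section{Scalar Properties}

For a quantity $f_n\ge0$ attached to the encounters, define its frequency per time $\ell$ by
\begin{equation}
\F[f]=\Big\langle\liminf_{t\to\infty}\frac{\ell}{t}\sum_{0<t_n\le t}f_n\Big\rangle .
\end{equation}
A condition inside the brackets stands for its indicator. The functional $\F$ is superadditive. It is additive when one of the two terms is an integrable function of the phase point, since Birkhoff's theorem then gives a limit for that term.

\begin{lemma}\label{freq}
Let $\bar w=\langle(w_{ix})_+\rangle$ and $a=\frac13+\frac{\sqrt3}{2\pi}$. Let $\tau_n$ be the time from $t_n$ to the next collision of either disk of the pair, and $T_n$ the time to the next collision in the whole system. Then $\pi^{-1/2}\le\bar w\le2^{-1/2}$, and for $0\le\delta\le1$,
\begin{align}
&\F[1]=(N-1)\left(\bar w+O(1/\ell)\right)\le N,\label{f1}\\
&\F[\tau_n\le\delta\ell]\le(N-1)(2a\delta+C/\ell),\label{f2}\\
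&\F[T_n\le\delta\ell,\text{ or another encounter is in progress at }t_n]\le CN^2(\delta+1/\ell),\label{f3}\\
&\F[\kappa_n<\delta]\le CN\delta,\qquad \F[\ln K_n]\le CN.\label{f4}
\end{align}
\end{lemma}

\begin{proof}
\emph{Equilibrium distributions.} A homogeneous function of $p$ of degree two has the same average on our sphere as under the standard Gaussian on the subspace $\sum_ip_{iy}=0$. For a nonnegative function of degree one, the average on the sphere is at least the Gaussian one. This gives the lower bound on $\bar w$, and $\langle w_{ix}^2\rangle=2$ gives the upper bound. For independent standard Gaussians $Z_1,Z_2,Z_3$, the mean of $(Z_2-Z_1)_+(Z_2-Z_3)_+$ is $a$.

Introduce the gaps $g_i=X_i-(1-Y_i^2)^{1/2}$, together with the distances $g_0,g_N$ of the end disks from contact with the walls. Given all the $y$ coordinates, the gaps are uniform on a simplex $\sum_ig_i=L$, where $N(\ell-1)\le L\le N\ell$. One gap has density $(N/L)(1-g/L)^{N-1}$, which is $\ell^{-1}(1+O(1/\ell))$ for $g\le1$. Two gaps have joint density at most $(\ell-1)^{-2}$.

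By invariance of the measure, the mean rate at which a function $G$ of the positions reaches zero from above is the flux $\langle\delta(G)(\dot G)_-\rangle$. A condition on the incoming state can be inserted in this average.

\emph{Single collisions.} At a collision of two disks, $|\dot g_i|=|w|\cos\phi/X_i\le2|w|\cos\phi\le\kappa$. This proves the first part of Eq.~(\ref{f4}). The second follows from
\[
|w|\cos\phi\,\left(1+\big|\ln|w|\big|+|\ln\cos\phi|\right)\le C(1+|w|^2).
\]

\emph{Nearby collisions.} By the bound on two gaps, collisions on a bond $k\ne i$ at which
\begin{equation}\label{near}
X_i\le1+|w_i|\delta\ell
\end{equation}
have frequency at most $C(\delta+1/\ell)$. If encounter $n$ is on bond $i$ and $T_n\le\delta\ell$, the next collision is of this kind. An encounter in progress gives Eq.~(\ref{near}) with $\delta=0$. Summing over pairs of bonds proves Eq.~(\ref{f3}).

The surface $X_i=1$ is crossed inwards with frequency $\bar w+O(1/\ell)$. A visit to $X_i<1$ contains exactly one encounter on bond $i$, unless there are collisions on bonds $i\pm1$ during the visit. Each such collision changes the count by at most one, and these collisions have frequency $O(1/\ell)$. This proves Eq.~(\ref{f1}).

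Finally, let $\tau_n\le\delta\ell$ for an encounter on bond $i$, and suppose that the next collision of the pair is on the inner bond $i+1$. Apart from a frequency $O(1/\ell)$, we have $X_{i+1}>1$ at $t_n$. The surface $X_{i+1}=1$ is then crossed during $(t_n,t_n+\tau_n]$, at a moment when $X_i\le1+(w_{ix})_+\delta\ell$. Different encounters on bond $i$ give different crossings. Their frequency is at most
\[
\frac{\ell}{(\ell-1)^2}\Big\langle(w_{i+1,x})_-\big(1+(w_{ix})_+\delta\ell\big)\Big\rangle\le a\delta+C/\ell .
\]
Bond $i-1$ gives the same bound. For a wall, $Z_3$ is replaced by zero in the Gaussian mean, which lowers it by Jensen's inequality. This proves Eq.~(\ref{f2}).
\end{proof}

\section{Lyapunov Exponents}

We measure the exponents in the units of Krylov's law,
\begin{equation}
\gamma_j=\frac{\ell\,\lambda_j}{\ln\ell}.
\end{equation}
Call encounter $n$ \emph{exposed} at time $t$ if $t_n\le t<t_n+\min(\tau_n,\ell)$. Encounters exposed at the same time involve disjoint pairs. Let $A$ be their number. They play the part of the non-overlapping bricks of Ref.~\cite{TM05a}, but their arrangement is generated by the dynamics.

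\begin{theorem}\label{exp}
For all $N\ge2$ and $j\le2N$,
\begin{equation}\label{gamma}
\gamma_j\ \ge\ \frac{\langle(A-j+1)_+\rangle}{2N}-\frac{C}{\ln\ell}\ \ge\ \frac12\Big(0.13-\frac jN\Big)-\frac{C}{\ln\ell}.
\end{equation}
For fixed $N$, small $\rho$ and every $j\le\lfloor N/2\rfloor$, we have $c_N\le\gamma_j\le C_N$.
\end{theorem}

\begin{proof}
\emph{The full volume.} We first show that
\begin{equation}\label{lower}
\sum_{j\le2N}\gamma_j\ge\F[1]-\frac{CN}{\ln\ell}.
\end{equation}
This step is in the spirit of Wojtkowski's entropy estimate \cite{Woj}. The plane $\delta p=0$ evolves into a plane $\delta p=B(t)\delta q$, with $B$ symmetric and nonnegative. The logarithm of its volume, projected on $\delta q$, has derivative $\mathrm{tr}\,B$.

A flight sends $B$ to $B(1+tB)^{-1}$, and a collision sends it to $RBR+\kappa ee^T$. Both maps preserve the order of nonnegative matrices, and the reflections belonging to other disks leave $e_n$ fixed. So while $n$ is exposed,
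\[
B(t)\ge\frac{\kappa_n}{1+\kappa_n(t-t_n)}\,e_ne_n^T .
\]
The vectors $e_n$ of the exposed encounters are orthonormal, so their contributions to the trace add. Integration in time gives
\[
\ell\sum_{j\le2N}\lambda_j\ge\F\big[\ln(1+\kappa_n\min(\tau_n,\ell))\big]
\ge\F[1]\ln\ell-\F\Big[\ln_+\frac1{\kappa_n}\Big]-\F\Big[\ln_+\frac{\ell}{1+\tau_n}\Big].
\]
Integrate Eqs.~(\ref{f4}) and (\ref{f2}) against $d\delta/\delta$, over $(0,1)$ and $(1/\ell,1)$ respectively. This bounds each of the last two terms by $CN$ and proves Eq.~(\ref{lower}).

\emph{Smaller volumes.} Next we show that, for $0\le k\le2N$,
\begin{equation}\label{upper}
\sum_{j\le k}\gamma_j\le\F[1]-\langle(A-k)_+\rangle+\frac{CN}{\ln\ell}.
\end{equation}
This is a linear form of the elementary fact that $k$ chains meet an antichain in at most $k$ points; compare Ref.~\cite{GK}.

Let $\Phi$ be the reduced tangent map over $(0,\ell]$, and let $J$ be the number of times $t_n$ in this interval. If $n$ is exposed at time $\ell$, only free flight acts on its two disks during $(t_n,\ell]$. We can therefore move these factors to the end and write $\Phi=\Phi_1\Phi_0$. Here $\Phi_0$ omits the exposed encounters, and $\Phi_1$ is the product of their maps $M_n$, each conjugated by a flight of duration at most $\ell$.

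By Lemma \ref{enc}, $\Phi_0$ expands $k$-volumes by at most $e^k\prod K_n\ell$, with the product over its $J-A$ encounters. The factors of $\Phi_1$ act on disjoint pairs. So $\Phi_1$ has at most one singular value above $1$ for each exposed encounter, and that value is at most $e^2K_n\ell$. A $k$-volume can use at most $k$ of them. Hence
\[
\ln\|\wedge^k\Phi\|\le\big(J-(A-k)_+\big)\ln\ell+k+\sum_{0<t_n\le\ell}(2+\ln K_n).
\]
By subadditivity, $\ell\sum_{j\le k}\lambda_j\le\langle\ln\|\wedge^k\Phi\|\rangle$. Since $\langle J\rangle=\F[1]$, Eq.~(\ref{upper}) follows.

Subtract Eq.~(\ref{upper}) with $k=j-1$ from Eq.~(\ref{lower}). As $\gamma_j+\dots+\gamma_{2N}\le2N\gamma_j$, we obtain the first inequality of Eq.~(\ref{gamma}).

\emph{The number of exposed encounters.} Lemma \ref{freq} gives
\[
\langle A\rangle=\int_0^1\F[\tau_n>\delta\ell]\,d\delta\ge(N-1)\Big(\frac{1}{4\pi a}-\frac C\ell\Big).
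\]
Here $4\pi a=4\pi/3+2\sqrt3<7.66$, so $\langle A\rangle\ge0.13(N-1)$ for large $\ell$. This gives the second inequality.

For the last statement, the upper bound is Eq.~(\ref{upper}) with $k=1$. The lower bound follows if $A=\lfloor N/2\rfloor$ has probability at least $c_N$. Take $\delta=1/(10\sqrt{2N})$, so that no disk moves more than $\ell/10$ in a time $\delta\ell$. Consider the states with
\[
2<X_{2i-1}<\delta\ell/4,\qquad w_{2i-1,x}<-1/2\qquad(1\le i\le\lfloor N/2\rfloor),
\]
and with all other gaps larger than $\ell/2$. Their probability is bounded below as $\ell\to\infty$.

During $(0,\delta\ell]$ each of these pairs enters the region $X<1$, and there is no collision on any other bond. By stationarity, the probability that some $X_i\le1$ at time $\delta\ell$ is $O(N/\ell)$. Outside that event each pair has completed an encounter, and all of these encounters are exposed at time $\delta\ell$.
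\end{proof}

\section{Localization}

\subsection{Order Parameter}

Let $\chi_i^{(j)}$ be the share of disk $i$ in $|v_j|^2$. The localization of the vector is \cite{TM03,Mor}
\begin{equation}
W^{(j)}=\frac1N\exp\Big(-\sum_i\chi_i^{(j)}\ln\chi_i^{(j)}\Big).
\end{equation}
We shall control the direction of the vector, which is more than $W^{(j)}$ records. Say that $v_j$ is \emph{$\epsilon$-localized} at time $t$ if $t_n\le t<t_n+T_n$ for an encounter $n$, and
\begin{equation}
\sin\angle\big(v_j(t),(e_n,0)\big)\le\epsilon .
\end{equation}
The shares $\chi_i^{(j)}$ are then within total variation distance $\epsilon$ of the weights $\frac12,\frac12$ on the pair. For $\epsilon\le1/4$ this gives
\begin{equation}\label{W}
\big|\ln(NW^{(j)}/2)\big|\le C\epsilon\ln(N/\epsilon).
\end{equation}

Let $P_j(\epsilon)$ be the fraction of time for which $v_j$ is $\epsilon$-localized. Call encounter $n$ an \emph{$\epsilon$-collapse} of $v_j$ if $T_n>\epsilon\ell$ and $v_j$ is $\epsilon$-localized throughout $[t_n+\epsilon\ell,\,t_n+T_n)$. Let $r_j(\epsilon)$ be the frequency of these collapses. Let $\bar r_j(\epsilon)\ge r_j(\epsilon)$ be defined in the same way, but with an upper limit in $\F$ and with localization required at only one time of that interval.

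\subsection{Instantaneous Localization}

We measure the stretching of the reduced vector at an encounter by
\begin{equation}
s_{n,j}=\frac{1}{\ln\ell}\,\ln_+\frac{\|z_j(t_n^+)\|}{K_n\|z_j(t_n^-)\|},
\end{equation}
and set $s_{n,j}=0$ when $\lambda_j(\Gamma)=0$. Lemma \ref{enc} gives $0\le s_{n,j}\le1$. When $\lambda_j(\Gamma)>0$, the increase of $\ln\|z_j\|$ over a time $t$ is at most $t/\ell+\sum_n(\ln K_n+s_{n,j}\ln\ell)$. Therefore
\begin{equation}\label{s}
\F[s_{n,j}]\ge\gamma_j-\frac{CN}{\ln\ell}.
\end{equation}

\begin{lemma}\label{collapse}
Let $\ell^{-1/4}\le\epsilon\le1/4$, and define $\eta$ by $\ell^{-\eta}=\epsilon^2/6$. Suppose that $s_{n,j}>\eta$, that $T_n>\epsilon\ell$, and that no other encounter is in progress at $t_n$. Then $n$ is an $\epsilon$-collapse of $v_j$.
\end{lemma}

\begin{proof}
Normalize so that $\|z_j(t_n^+)\|=1$. By Eq.~(\ref{Mn}),
\begin{equation}\label{after}
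z_j(t_n^+)=\alpha u_n+z',\qquad\|z'\|\le\ell^{-s_{n,j}},\qquad|\alpha|\ge1/2 .
\end{equation}
During the following flight $v_j=z_j$, and $|\delta p|\le1/\ell\le\ell^{-\eta}$. At time $t_n+\theta\ell$, the Euclidean distance from $v_j$ to $\alpha\theta(e_n,0)$ is thus at most $(2+\theta)\ell^{-\eta}$. For $\theta\ge\epsilon$, the sine of the angle between them is at most $2(1+2/\epsilon)\ell^{-\eta}\le\epsilon$.
\end{proof}

\begin{theorem}\label{two}
For all $N\ge2$, $j\le2N$ and $\ell^{-1/4}\le\epsilon\le1/4$,
\begin{equation}\label{both}
\gamma_j-CN\frac{\ln(1/\epsilon)}{\ln\ell}-CN^2\epsilon\ \le\ r_j(\epsilon)\ \le\ \bar r_j(\epsilon)\ \le\ \frac{2\gamma_j\ln\ell}{\ln(1/2\epsilon)}+CN\epsilon .
\end{equation}
\end{theorem}

\begin{proof}
Since $s_{n,j}\le1$, Eqs.~(\ref{s}) and (\ref{f1}) give
\[
\F[s_{n,j}>\eta]\ge\gamma_j-N\eta-CN/\ln\ell .
\]
The lower bound follows from Lemma \ref{collapse} and Eq.~(\ref{f3}).

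For the upper bound, discard the encounters with $\kappa_n<\epsilon$, whose frequency is at most $CN\epsilon$. Suppose that $v_j$ is $\epsilon$-localized at $t_n+\tau$, with $\epsilon\ell\le\tau<T_n$. Let $\delta q_0$ and $\delta q_1$ be its position parts at $t_n^+$ and $t_n+\tau$, normalized by $|\delta q_1|=1$. Let $Q_0$ be the value of $Q$ at $t_n^+$. Since $Q\ge0$ before the collision,
\[
1\ge2\tau Q_0\ge2\tau\kappa_n(e_n\cdot\delta q_0)^2\ge\epsilon^{-2}(e_n\cdot\delta q_0)^2 .
\]
Also $|\delta q_0|\le1$, and the part of $\delta q_1$ orthogonal to $e_n$ has length at most $\epsilon$. Hence
\[
|\delta q_0|^2\le|\delta q_0|^2+\tau Q_0=\delta q_0\cdot\delta q_1\le2\epsilon .
\]
Each such flight increases $\ln|\delta q|$ by at least $\frac12\ln(1/2\epsilon)$. This quantity never decreases, and its long-time growth rate is at most $\lambda_j(\Gamma)$. The bound follows on averaging.
\end{proof}

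\subsection{Strong Localization}

\begin{theorem}\label{main}
Fix $N\ge2$ and let $\rho\to0$.

(a) There are $\beta>0$ and $c_N>0$ such that
\begin{equation}
\liminf_{\rho\to0}P_j(\rho^\beta)\ge c_N\qquad\text{for every }j\le\lfloor N/2\rfloor .
\end{equation}
For these $j$, every limiting distribution of $W^{(j)}$ has an atom at $2/N$.

(b) With $\epsilon=1/\ln\ell$,
\begin{equation}
\liminf_{\rho\to0}r_j(\epsilon)\ge\frac12\Big(0.13-\frac jN\Big).
\end{equation}
For $j\le N/8$ this gives a positive bound independent of $N$.

(c) Let $j\le2N$. Then $\liminf P_j(\rho^\beta)>0$ for some $\beta>0$ if and only if $\liminf\gamma_j>0$. If $\lambda_j=O(\rho)$, then $P_j(\epsilon)\to0$ for every choice of $\epsilon(\rho)\to0$.
\end{theorem}

\begin{proof}
Part (b) follows from Eqs.~(\ref{gamma}) and (\ref{both}).

Let $\epsilon<\delta\le1$. By Eq.~(\ref{f3}), the collapses with $T_n>\delta\ell$ have frequency at least $r_j(\epsilon)-CN^2\delta$. They give disjoint intervals of localization, each of length at least $(\delta-\epsilon)\ell$. Thus
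\begin{equation}\label{time}
P_j(\epsilon)\ge(\delta-\epsilon)\big(r_j(\epsilon)-CN^2\delta\big).
\end{equation}
Suppose that $\liminf\gamma_j\ge\gamma$, where $0<\gamma\le1$. Take $\beta$ to be a small multiple of $\gamma/N$. Equation (\ref{both}) then gives $\liminf r_j(\rho^\beta)\ge\gamma/2$. Taking $\delta$ to be a small multiple of $\gamma/N^2$, we find
\begin{equation}\label{weight}
\liminf_{\rho\to0}P_j(\rho^\beta)\ge\frac{\gamma^2}{CN^2}.
\end{equation}
This proves one direction of (c). With Theorem \ref{exp} and Eq.~(\ref{W}) it also proves (a).

For the converse we may assume $\epsilon\ge\ell^{-1/4}$, since $P_j$ increases with $\epsilon$. Fix $S>1$, and divide the times of localization according to whether $t-t_n$ is below $\epsilon\ell$, between $\epsilon\ell$ and $S\ell$, or above $S\ell$. In the last case disk $1$ has moved freely for a time $S\ell$ in a box of length $N\ell$. Hence
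\[
P_j(\epsilon)\le N\epsilon+S\,\bar r_j(\epsilon)+\mathrm{Prob}\big(|p_{1x}|\le N/S\big).
\]
By Eq.~(\ref{both}), $\bar r_j(\rho^\beta)\to0$ along any sequence of densities on which $\gamma_j\to0$. Likewise $\bar r_j(\epsilon)\to0$ if $\ell\lambda_j$ is bounded and $\epsilon\to0$. Letting $\rho\to0$ and then $S\to\infty$ completes the proof.
\end{proof}

By time reversal, the last $\lfloor N/2\rfloor$ covariant vectors localize in the same way on the pair that is about to collide, with time averages taken backwards.

\section{Angle Distributions and Tangencies}

Two covariant vectors are never exactly parallel. However, two vectors that collapse at the same encounter become almost parallel. We now show that this must happen with a non-vanishing frequency.

\begin{theorem}\label{tang}
For each $N\ge4$ there are $\beta>0$ and $c_N>0$ with the following property at all small densities. For a fraction of time at least $c_N$, two distinct covariant vectors with positive exponents make an angle within $\rho^\beta$ of $0$ or $\pi$.
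\end{theorem}

\begin{proof}
All constants in this proof may depend on $N$.

\emph{A collision pattern.} Consider a head-on collision of disks $1$ and $2$ at time $0$, with
\[
(x_1,\dots,x_4)/\ell\simeq(1,\,1,\,2,\,2.02),\qquad(p_{1x},\dots,p_{4x})=(3,\,1,\,0.1,\,-0.1)
\]
just before it, and with no vertical velocities. The other disks rest at distinct values of $x/\ell$ in $(3,N)$. A common rescaling of the velocities puts this state on the energy surface; it only changes the unit of time, and we suppress it.

Following the free flights backwards and forwards gives this sequence, with no other collisions in between:
\begin{itemize}
\item an encounter $n_1$ on bond $1$, ending near $t=-\ell/2$;
\item a collision of disk $1$ with the wall, near $t=-\ell/3$;
\item the encounter $n_2$ on bond $1$, at $t=0$;
\item an encounter $n_3$ on bond $3$, starting near $t=\ell/10$;
\item an encounter $n_4$ on bond $2$, starting near $t=\ell/3$.
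\end{itemize}
The last event does not depend on the outcome of $n_3$, because disks $3$ and $4$ keep the speed $0.1$ while disk $2$ approaches with speed $3$.

The sequence persists in a fixed small neighbourhood of the values of $x/\ell$, the velocities and the collision normal, whatever the other $y$ coordinates are. By the flux formula, these states have a frequency bounded below as $\ell\to\infty$. Each encounter takes each of the four roles at most once.

We discard the occurrences in which one of the four $K_n$ exceeds a constant $K$. By Eq.~(\ref{f4}), their frequency is $O(1/\ln K)$. We also discard those with $|e_{n_4}^-\cdot e_{n_3}|<\delta$. For these, $w_2$ and $w_3$ are nearly orthogonal just before a collision on bond $2$. By the flux formula their frequency tends to zero with $\delta$, uniformly in $\ell$. For suitable $K$ and $\delta$, the remaining \emph{patterns} have frequency at least some $c_0\in(0,1)$.

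\emph{Two vectors in a pattern.} Suppose that $s_{n_1,j}>3/4$ and $s_{n_3,k}>3/4$. We claim that, for large $\ell$, the indices $j$ and $k$ are different and both $s_{n_4,j}$ and $s_{n_4,k}$ exceed $3/4$.

As in Eq.~(\ref{after}), $z_j$ is proportional to $u_{n_1}+O(\ell^{-3/4})$ after $n_1$. The vectors $e_{n_1}$ and $e_{n_2}^-$ are nearly vertical, and the wall leaves vertical components unchanged. So $|e_{n_2}^-\cdot\delta q|$ is of order $\|z_j\|$ when $n_2$ occurs, and by Lemma \ref{enc} the norm grows there by a factor of order $\ell$.

After normalization we have $z_j=\pm u_{n_2}+O(\ell^{-1})$, and its components on disks $3,\dots,N$ are $O(\ell^{-7/4})$. Encounter $n_3$ raises these to at most $O(\ell^{-3/4})$. Hence $s_{n_3,j}=0$, and so $j\ne k$.

Just before $n_4$, the normalized vectors $z_j$ and $z_k$ are therefore multiples of the freely evolved $u_{n_2}$ and $u_{n_3}$, up to errors $O(\ell^{-3/4})$. Both flights last a time of order $\ell$. Moreover $|e_{n_4}^-\cdot e_{n_2}|$ is close to $1/2$, and $|e_{n_4}^-\cdot e_{n_3}|\ge\delta$. By Lemma \ref{enc}, both vectors grow at $n_4$ by a factor of order $\ell$. This proves the claim.

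\emph{A sum rule.} Put $S_n=\sum_{j\le2N}s_{n,j}$. Equations (\ref{lower}) and (\ref{s}) give
\begin{equation}\label{sum}
\F[S_n]\ge\F[1]-o(1).
\end{equation}
Let $\eta=c_0/(64N^2)$. Call an encounter \emph{double} if $s_{n,j}>\eta$ for at least two indices $j$. Call it \emph{weak} if it is not double and $s_{n,j}\le3/4$ for all $j$. Then
\[
S_n\le1+2N\eta+2N\,\mathbf 1_{\rm double}-\tfrac14\,\mathbf 1_{\rm weak}.
\]
By the claim, every pattern contains a double or a weak encounter. An encounter belongs to at most four patterns. Summing along the trajectory gives
\[
\F[S_n]\le(1+2N\eta)\F[1]+(2N+1)\F[\text{double}]-c_0/16 .
\]
With Eq.~(\ref{sum}) and $\F[1]\le N$, this yields $(2N+1)\F[\text{double}]\ge c_0/32-o(1)$.

By Eq.~(\ref{f3}), we may also require that $T_n>\delta'\ell$ for a small fixed $\delta'$, and that no other encounter is in progress. The frequency remains bounded below. Lemma \ref{collapse}, with $\epsilon=\sqrt6\,\ell^{-\eta/2}$, shows that two vectors are then $\epsilon$-localized along the same line for a time at least $(\delta'-\epsilon)\ell$. The theorem follows with $\beta=\eta/3$.
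\end{proof}

Thus at every small density, at least one pair of unstable vectors has an angle distribution with weight at least $c_N/(2N^2)$ within $\rho^\beta$ of $0$ and $\pi$. The geometric model discussed in Ref.~\cite{Mor}, in which each distribution is a power of $\sin\theta$, cannot hold for all pairs in this limit. Nor can any other model with bounded probability densities.

\section{Hard Balls in Any Dimension}

Consider $N\ge2$ balls of unit mass and diameter in a periodic cube of dimension $d\ge2$ and volume $L^d=N\ell$, so that now $\rho=1/\ell$. The total momentum is zero and $|p|^2=d(N-1)$. Constants may depend on $d$.

Each collision is counted as one encounter. The line of $e_n$ is replaced by the $(d-1)$-dimensional space $E_n$ of opposite displacements of the two balls perpendicular to the outgoing $w$. Localization is defined by the angle to $E_n\times\{0\}$, and again implies Eq.~(\ref{W}).

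\begin{theorem}\label{balls}
For this system, Theorem \ref{two} holds for all $j\le dN$, and Theorem \ref{main}(a) holds for all $j\le(d-1)\lfloor N/2\rfloor$. There is $c>0$, depending only on $d$, such that $\liminf_{\rho\to0}r_j(1/\ln\ell)\ge c$ for all $j\le cN$.
\end{theorem}

\begin{proof}
\emph{Tangent map.} In Eq.~(\ref{coll}), $\kappa ee^T$ becomes a symmetric operator with range $E_n$ and nonzero eigenvalues between $2|w|\cos\phi$ and $2|w|/\cos\phi$ \cite{DPH}. Take $\kappa_n=2|w|\cos\phi$ and $K_n=1+2|w|/\cos\phi$. Then $M_n$ is an isometry plus a map into $\{0\}\times E_n$. It has norm at most $K_n\ell$, and at most $d-1$ singular values above $1$.

\emph{Frequencies.} Given the other positions, the position of one ball has density at most $2/(N\ell)$. In particular, a given ball has another within distance $2$ with probability $O(1/\ell)$. The flux formula then gives each pair a collision frequency of order $1/N$, with a weight proportional to $|w|\cos\phi$. Hence $\F[1]$ is of order $N$, and Eq.~(\ref{f4}) holds.

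Let $1/\ell\le\delta\le1$. Suppose that one pair collides, and is still in free flight when a different pair collides within a time $\delta\ell$. At least one ball of the first pair takes no part in the second collision. At that moment it lies in a tube of volume at most $C(1+|w|\delta\ell)$, determined by its partner and the velocities. For two given pairs the frequency is therefore at most $C\delta/N^2$.

If the same pair collides again, its relative velocity must point at a periodic image within a distance $D=|w|\delta\ell+2$. The fraction of such directions is at most
\[
C\sum_{m\in\mathbb Z^d,\ 0<|m|L\le D}(|m|L)^{1-d}\le CD/L^d,
\]
which gives the same bound. Summing over the pairs yields $\F[\tau_n\le\delta\ell]\le CN\delta$ and $\F[T_n\le\delta\ell]\le CN^2\delta$. It follows that $\langle A\rangle\ge N/C$.

\emph{Exponents.} In the proof of Theorem \ref{exp}, each encounter now contributes $d-1$ directions to both volume estimates. Therefore
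\[
\gamma_j\ge\frac{\langle((d-1)A-j+1)_+\rangle}{dN}-\frac{C}{\ln\ell}.
\]
It remains to bound the probability of $A=\lfloor N/2\rfloor$ from below. Let the pairs $(1,2),(3,4),\dots$, and any leftover ball, evolve for a time $\delta\ell$ without interacting with one another. Condition on their centre-of-mass velocities and on their relative speeds, and restrict these speeds to be bounded away from zero.

The relative positions and the directions of the relative velocities are independent from pair to pair. By the estimate for repeated collisions, each pair collides with probability at least $c_N\delta$ when $\delta$ is small. The pairs and the leftover ball can still be translated independently and uniformly. So the conditional probability that two of them ever touch is at most $C_N\delta$, which is less than $1/2$ for small $\delta$. If they never touch, the motion is a true trajectory, and $A=\lfloor N/2\rfloor$ at time $\delta\ell$.

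\emph{Localization.} In the proof of Lemma \ref{collapse}, take $e_n$ to be the unit vector of $E_n$ along the large part of $M_nz_j$. In the upper bound of Theorem \ref{two}, use the projection of $\delta q_0$ on $E_n$. The rest of these proofs, and Eqs.~(\ref{time}) and (\ref{weight}), are unchanged.
\end{proof}

\section{Conclusions}

The localization of covariant vectors on colliding pairs follows from the equations of motion of a dilute hard-disk system. It occurs for each of the first $\lfloor N/2\rfloor$ vectors, with an accuracy that is a power of the density. The exponent of a vector bounds its collapse frequency from both sides. This accounts for the observation \cite{Mor} that the scaling of the exponents and the localization change character at about the same vector number. The same collapses force near tangencies inside the unstable space.

Some of the numerical observations remain unproved. The bounds on the exponents and on the collapse frequency are uniform in $N$ for $j\le N/8$, but the weight of the atom obtained from Eq.~(\ref{weight}) is only of order $N^{-2}$ in that range. We have therefore not shown that the mean participation number stays bounded as $N\to\infty$ at fixed density. We have also not shown that the exponents beyond $\lfloor N/2\rfloor$ are linear in the density, and Theorem \ref{tang} does not identify which two vectors align.

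\end{document}
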